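\documentclass[12pt, a4paper, reqno]{amsart}
\usepackage{amssymb, amsthm}
\usepackage[centering, heightrounded]{geometry}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\om}{\omega}
\newcommand{\lam}{\lambda}
\newcommand{\ve}{\varepsilon}
\newcommand{\pt}{\partial}
\newcommand{\ce}{\mathrel{\mathop:}=}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}

\title[A short proof of instability in 1d]{A short proof of instability of stationary solutions for double power nonlinear Schr\"odinger equations in one dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The one-dimensional nonlinear Schr\"odinger equation with a defocusing power $p$ and a focusing power $q$, where $1<p<q<5$, has an algebraically decaying stationary solution $\phi_0$. Fukaya and Hayashi proved that $\phi_0$ is unstable if $2p+q>7$, that is, if the mass of the standing waves has negative slope at zero frequency. We give a short self-contained proof which involves no profile other than $\phi_0$. The key is an identity expressing the linearized energy of a mass-preserving perturbation as a square minus a multiple of $(2p+q-7)(p+2q-7)$. It provides an explicit unstable direction, and a quadratic Lyapunov functional then yields instability without modulation.
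\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

This paper concerns the double power nonlinear Schr\"odinger equation
\begin{equation}\label{eq:nls}
  i\pt_t u=-\pt_x^2u+|u|^{p-1}u-|u|^{q-1}u,\quad (t,x)\in\R\times\R,
\end{equation}
with $1<p<q<5$. Each $u_0\in H^1\ce H^1(\R;\mathbb{C})$ is the initial value of a unique solution $u\in C(\R;H^1)\cap C^1(\R;H^{-1})$, and this solution conserves the energy
\[
  E(u)\ce\frac12\int_\R\bigl(|\pt_xu|^2+W(|u|)\bigr)\,dx,\qquad
  W(s)\ce\frac{2s^{p+1}}{p+1}-\frac{2s^{q+1}}{q+1}
\]
(see \cite[Chapters 4 and 6]{C03}). For each $\om\ge0$ there is a standing wave $e^{i\om t}\phi_\om(x)$, whose profile is the unique positive even solution of
\begin{equation}\label{eq:sp}
  \phi_\om''=\om\phi_\om+\phi_\om^p-\phi_\om^q
\end{equation}
that vanishes at infinity. The stationary solution $\phi\ce\phi_0$ decays only algebraically, but it lies in $H^1$ because $p<5$. We study its stability in the following sense.

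\begin{definition}\label{def:stab}
We call $\phi$ \emph{stable} if to every $\ve>0$ there corresponds $\delta>0$ such that each solution of \eqref{eq:nls} with $\|u(0)-\phi\|_{H^1}<\delta$ obeys
\[
  \inf_{\theta,y\in\R}\|u(t)-e^{i\theta}\phi(\cdot-y)\|_{H^1}<\ve\quad\text{for all }t\in\R.
\]
If this fails, we call $\phi$ \emph{unstable}.
\end{definition}

For positive frequencies, the theory of Grillakis, Shatah, and Strauss \cite{GSS87} reduces the question to the sign of $M'(\om)$, where $M(\om)\ce\frac12\|\phi_\om\|_{L^2}^2$. Ohta \cite{O95} found that $M'(\om)<0$ for small $\om>0$ when $p+q>6$. Later Hayashi \cite{H21} and Kfoury, Le Coz, and Tsai \cite{KLT22} showed that $M'(0)\ce\lim_{\om\downarrow0}M'(\om)$ exists in $[-\infty,\infty)$ and that
\begin{equation}\label{eq:slope}
  M'(0)\in[-\infty,0)\iff 2p+q>7.
\end{equation}
The general theory does not cover $\om=0$, since the essential spectrum of the linearized operator
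\[
  L\ce-\pt_x^2+p\phi^{p-1}-q\phi^{q-1}
\]
reaches zero. Fukaya and Hayashi proved that $\phi$ is unstable, first for $q>(23-3p)/(3+p)$ by a scaling argument \cite{FH21}, and then in the whole range \eqref{eq:slope} in \cite{FH25}. They have recently extended the strategy of \cite{FH25} to higher dimensions \cite{FH26}.

The proof in \cite{FH25} has four steps. The limit $\eta_0=\lim_{\om\downarrow0}\pt_\om\phi_\om$ is constructed and its sharp asymptotics are found. Next, $\int\phi\eta_0$ is identified with $M'(0)$ through a formula of Iliev and Kirchev \cite{IK93}, so that its sign can be taken from \eqref{eq:slope}. Then an unstable direction is built by truncating $\eta_0$, separately for $p<7/3$ and $p\ge7/3$. Finally, instability is deduced from the Nehari characterization of $\phi$ and a modulation argument.

Our aim is to reach the same conclusion without these ingredients. The first result is an identity in which the threshold $2p+q=7$ is directly visible. We write $(v,w)_{L^2}=\operatorname{Re}\int v\overline{w}\,dx$, denote the associated duality pairing by $\la\cdot,\cdot\ra$, and put
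\[
  \gamma\ce p+q-6,\qquad \kappa\ce\tfrac12(2p+q-7)(p+2q-7).
\]

\begin{theorem}\label{thm:id}
Let $k\in C_c^\infty(\R)$ be real and even, and set
\begin{equation}\label{eq:psi}
  \psi\ce k\phi+2g\phi',\qquad g(x)\ce\int_0^xk(y)\,dy.
\end{equation}
Then $\psi$ is a real even function in $H^1$, $(\psi,\phi)_{L^2}=0$, and
\begin{equation}\label{eq:id}
  \la L\psi,\psi\ra=\int_\R(\phi k'-\gamma\phi'k)^2\,dx-\kappa\int_\R(\phi'k)^2\,dx.
\end{equation}
\end{theorem}

The first integrand vanishes for $k=\phi^\gamma$. Truncating this function gives an unstable direction.

\begin{theorem}\label{thm:dir}
If $2p+q>7$, then some real even $\psi\in H^1$ satisfies
\begin{equation}\label{eq:dir}
  (\psi,\phi)_{L^2}=0,\qquad \la L\psi,\psi\ra<0,\qquad \psi(0)>0.
\end{equation}
\end{theorem}

From this we recover the instability theorem of Fukaya and Hayashi \cite[Theorem 1.4]{FH25}.

\begin{theorem}\label{thm:main}
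Assume $1<p<q<5$ and $2p+q>7$. Then $\phi_0$ is an unstable solution of \eqref{eq:nls}.
\end{theorem}

Apart from calculus, the proofs use only the well-posedness statement above. In particular, \eqref{eq:slope} is not used; it serves only to restate the hypothesis as $M'(0)\in[-\infty,0)$, as in \cite{FH25}.

Let us indicate what is borrowed. The function \eqref{eq:psi} is the generator of a localized virial functional applied to $\phi$. The first step towards \eqref{eq:id}, namely \eqref{eq:U} below, is the quadratic form version of a factorization due to Chang, Gustafson, Nakanishi, and Tsai \cite[Section 3.4]{CGNT07}; see also Martel \cite[Lemma 2]{M22}. What we add is the completion of the square with the exponent $\gamma$. The passage from \eqref{eq:dir} to instability follows the scheme of \cite{SS85, G91, O14}, used in \cite[Section 5]{FH25}, with two changes. We replace the Nehari manifold by a level set of the $L^\infty$-norm, on which the energy bound is the classical inequality of Bogomol'nyi \cite{B76} and Modica--Mortola \cite{MM77}. We also replace the modulated Lyapunov functional by a quadratic form of rank two, which, like the virial functional, is gauge invariant from the start.

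The plan of the paper is as follows. Theorems \ref{thm:id}, \ref{thm:dir}, and \ref{thm:main} are proved in Sections \ref{sec:2}, \ref{sec:3}, and \ref{sec:4}, respectively. Appendix \ref{sec:A}, which these sections do not need, gives a closed formula for $\eta_0$ and thereby a short proof of the remaining main result of \cite{FH25}.

\section{Derivation of the key identity}\label{sec:2}

We begin with the elementary properties of $\phi$. The function $W$ has exactly one positive zero $a$. This zero is simple, and $0<W(s)\le s^{p+1}$ on $(0,a)$. Integrating \eqref{eq:sp} once, we have
\begin{equation}\label{eq:ode}
  \phi''=\phi^p-\phi^q,\qquad (\phi')^2=W(\phi),\qquad \phi(0)=a.
\end{equation}
Thus $\phi$ is smooth, and on $[0,\infty)$ it decreases strictly from $a$ to $0$. Since $p<5$, the integral $\|\phi\|_{L^2}^2=2\int_0^as^2W(s)^{-1/2}\,ds$ is finite. By \eqref{eq:ode} we have $|\phi'|+|\phi''|\le C\phi$, so $\phi,\phi'\in H^1$. Differentiating the equation gives $L\phi'=0$.

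\begin{proof}[Proof of Theorem \ref{thm:id}]
The function $g$ is odd and bounded, so $\psi$ is even and belongs to $H^1$. It is orthogonal to $\phi$ because $\phi\psi=(g\phi^2)'$.

By the product rule and $L\phi'=0$,
\[
  L(k\phi)=kL\phi-k''\phi-2k'\phi',\qquad L(g\phi')=-k'\phi'-2k\phi''.
\]
Both functions have compact support, and integration by parts gives
\begin{align*}
  \la L(k\phi),k\phi\ra&=\int_\R\bigl((\phi k')^2+k^2\phi L\phi\bigr)\,dx,\\
  \la L(g\phi'),k\phi\ra&=\frac12\int_\R k^2\bigl((\phi')^2-3\phi\phi''\bigr)\,dx,\\
  \la L(g\phi'),g\phi'\ra&=\int_\R k^2(\phi')^2\,dx.
\end{align*}
Adding these with the weights $1,4,4$, we find
\begin{equation}\label{eq:U}
  \la L\psi,\psi\ra=\int_\R\bigl((\phi k')^2+Uk^2\bigr)\,dx,\qquad
  U\ce\phi L\phi+6(\phi')^2-6\phi\phi''.
\end{equation}
For $r\in\{p,q\}$ we have $r^2=(p+q)r-pq$, and hence
\[
  (r-1)(r-5)=\gamma(r+1)+(5-pq-\gamma).
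\]
Using $L\phi=(p-1)\phi^p-(q-1)\phi^q$ and \eqref{eq:ode}, we therefore obtain
\begin{align*}
  U&=\frac{(p-1)(p-5)}{p+1}\phi^{p+1}-\frac{(q-1)(q-5)}{q+1}\phi^{q+1}\\
   &=\gamma\phi\phi''+\tfrac12(5-pq-\gamma)(\phi')^2.
\end{align*}
We insert this into \eqref{eq:U}, use $\int k^2\phi\phi''=-\int\bigl((\phi'k)^2+2kk'\phi\phi'\bigr)$, and complete the square:
\[
  \la L\psi,\psi\ra=\int_\R(\phi k'-\gamma\phi'k)^2\,dx
  -\frac{2\gamma^2+3\gamma+pq-5}{2}\int_\R(\phi'k)^2\,dx.
\]
This is \eqref{eq:id}, because
\[
  2\kappa=(\gamma+p-1)(\gamma+q-1)=2\gamma^2+3\gamma+pq-5.\qedhere
\]
\end{proof}

\begin{remark}
Formally, $k\equiv1$ gives the generator $\psi=\phi+2x\phi'$ of the $L^2$-invariant scaling. The right-hand side of \eqref{eq:id} is then $(\gamma^2-\kappa)\|\phi'\|_{L^2}^2$, which is negative exactly when $q>(23-3p)/(3+p)$. This is the condition of \cite{FH21}. The gap between it and \eqref{eq:slope} thus comes from the square term.
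\end{remark}

\section{Construction of an unstable direction}\label{sec:3}

\begin{proof}[Proof of Theorem \ref{thm:dir}]
Since $p+2q>2p+q>7$, we have $\kappa>0$. Fix a real function $\chi\in C^\infty(\R)$ with $\chi=0$ on $(-\infty,1]$ and $\chi=1$ on $[2,\infty)$. For $0<\ve<a/2$ we apply Theorem \ref{thm:id} with
\[
  k=\phi^\gamma\chi(\phi/\ve)\in C_c^\infty(\R).
\]
Then $(\psi,\phi)_{L^2}=0$, $\psi(0)=a^{\gamma+1}>0$, and
\[
  \phi k'-\gamma\phi'k=\phi^\gamma\phi'\cdot(\phi/\ve)\chi'(\phi/\ve).
\]
The substitution $s=\phi(x)$ on each half-line turns \eqref{eq:id} into the estimate
\begin{equation}\label{eq:est}
  \frac12\la L\psi,\psi\ra
  \le C\int_\ve^{2\ve}s^{2\gamma}\sqrt{W(s)}\,ds-\kappa\int_{2\ve}^as^{2\gamma}\sqrt{W(s)}\,ds,
\end{equation}
where $C=\sup_s|s\chi'(s)|^2$. The integrand is positive and at most $s^{2\gamma+(p+1)/2}$. It is integrable on $(0,a)$, since
\[
  2\gamma+\frac{p+1}{2}+1=\frac{3(2p+q-7)+(q-p)}{2}>0.
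\]
As $\ve\downarrow0$, the first integral in \eqref{eq:est} therefore tends to zero and the second has a positive limit. Hence $\la L\psi,\psi\ra<0$ for small $\ve$.
\end{proof}

\section{Proof of instability}\label{sec:4}

Throughout this section $\psi$ is a fixed real even function in $H^1$ satisfying \eqref{eq:dir}. The map $z\mapsto W(|z|)$ is $C^2$ on $\mathbb{C}\cong\R^2$ and vanishes at the origin together with its gradient. Since $\|v\|_{L^\infty}\le\|v\|_{H^1}$, it follows that $E\in C^2(H^1;\R)$. Equation \eqref{eq:nls} reads $i\pt_tu=E'(u)$, and
\begin{equation}\label{eq:hess}
  E'(\phi)=0,\qquad \la E''(\phi)\psi,\psi\ra=\la L\psi,\psi\ra<0.
\end{equation}

\subsection{Variational lemma}

\begin{lemma}\label{lem:var}
If $v\in H^1$ and $\|v\|_{L^\infty}=a$, then $E(v)\ge E(\phi)$.
\end{lemma}

\begin{proof}
The function $\rho=|v|\in H^1$ takes values in $[0,a]$, attains the value $a$, vanishes at $\pm\infty$, and satisfies $|\rho'|\le|v'|$ almost everywhere. Hence
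\[
  E(v)\ge\int_\R|\rho'|\sqrt{W(\rho)}\,dx\ge2\int_0^a\sqrt{W(s)}\,ds.
\]
By \eqref{eq:ode}, both inequalities are equalities for $v=\phi$.
\end{proof}

\subsection{Lyapunov functional}

We introduce the complex-linear operator
\[
  Bv\ce\frac{1}{\|\phi\|_{L^2}^2}\Bigl(\psi\int_\R v\phi\,dx-\phi\int_\R v\psi\,dx\Bigr)
\]
and the gauge invariant functionals
\[
  A(v)\ce\tfrac12\la v,iBv\ra,\qquad P(v)\ce\la E'(v),Bv\ra.
\]
The orthogonality in \eqref{eq:dir} gives $B\phi=\psi$. The operator $iB$ is symmetric and extends to a bounded map from $H^{-1}$ to $H^1$. Consequently, every solution of \eqref{eq:nls} satisfies
\begin{equation}\label{eq:dA}
  \frac{d}{dt}A(u(t))=\la-iE'(u(t)),iBu(t)\ra=-P(u(t)).
\end{equation}
Let $V_\ve\ce\{v\in H^1:\inf_{\theta\in\R}\|v-e^{i\theta}\phi\|_{H^1}<\ve\}$.

\begin{lemma}\label{lem:key}
There are $\lam,\ve>0$ such that
\[
  E(\phi)\le E(v)+\lam|P(v)|\quad\text{for all }v\in V_\ve.
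\]
\end{lemma}

\begin{proof}
By gauge invariance it suffices to treat $v$ with $\|v-\phi\|_{H^1}<\ve$. The quantity
\[
  \pt_s^2E(v+sBv)=\la E''(v+sBv)Bv,Bv\ra
\]
is continuous in $(s,v)$, and by \eqref{eq:hess} it is negative at $(0,\phi)$. For small $\lam$ and $\ve$, the function $s\mapsto E(v+sBv)$ is therefore concave on $[-\lam,\lam]$, so that
\begin{equation}\label{eq:conc}
  E(v+sBv)\le E(v)+sP(v)\quad\text{for }|s|\le\lam.
\end{equation}

Choose $r>0$ with $\psi>0$ on $[-r,r]$. After decreasing $\lam$, we have $0<\phi-\lam\psi<a$ on $[-r,r]$ and $|\phi-\lam\psi|\le\phi(r)+\lam\|\psi\|_{L^\infty}<a$ elsewhere. Moreover $\phi(0)+\lam\psi(0)>a$. Thus
\[
  \|v-\lam Bv\|_{L^\infty}<a<\|v+\lam Bv\|_{L^\infty}
\]
holds for $v=\phi$, and, after decreasing $\ve$, for all $v$ under consideration. By continuity, $\|v+sBv\|_{L^\infty}=a$ for some $s\in(-\lam,\lam)$. For this $s$, Lemma \ref{lem:var} bounds the left-hand side of \eqref{eq:conc} from below by $E(\phi)$.
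\end{proof}

\subsection{Conclusion}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Take $\psi$ from Theorem \ref{thm:dir} and $\lam,\ve$ from Lemma \ref{lem:key}. Let $u$ be the solution with $u(0)=\phi+\mu\psi$. By \eqref{eq:hess}, $E(u(0))<E(\phi)$ for all small $\mu>0$. Suppose that $u(t)\in V_\ve$ for all $t\ge0$. Then Lemma \ref{lem:key} and the conservation of energy give
\[
  \lam|P(u(t))|\ge E(\phi)-E(u(0))>0\quad\text{for all }t\ge0.
\]
Being continuous, $P(u(t))$ has a fixed sign, and \eqref{eq:dA} forces $|A(u(t))|\to\infty$. But $A$ is bounded on $V_\ve$. So $u$ leaves $V_\ve$, however small $\mu>0$ is.

It remains to account for translations, which we do by reflection as in \cite[Section 5]{FH25}. Suppose that $v\in H^1$ is even and $\|v-e^{i\theta}\phi(\cdot-y)\|_{H^1}<\ve_1$. The same bound holds with $-y$ in place of $y$, so
\[
  a-\phi(2y)\le\|\phi(\cdot-y)-\phi(\cdot+y)\|_{H^1}<2\ve_1.
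\]
Hence $y\to0$ as $\ve_1\downarrow0$, uniformly in $v$. We may thus fix $\ve_1>0$ so small that every such $v$ satisfies
\[
  \|v-e^{i\theta}\phi\|_{H^1}<\ve_1+\|\phi(\cdot-y)-\phi\|_{H^1}<\ve.
\]
By uniqueness, $u(t)$ is even. At any time when $u(t)\notin V_\ve$, its distance from $\{e^{i\theta}\phi(\cdot-y):\theta,y\in\R\}$ is therefore at least $\ve_1$. Since $\ve_1$ does not depend on $\mu$, the solution $\phi$ is unstable.
\end{proof}

\appendix
\section{Explicit formula of $\eta_0$ for all exponents}\label{sec:A}

The function $\eta_0$ plays no role above, but it is the subject of \cite[Theorem 1.2]{FH25}, and a closed formula for it is given there when $q=2p-1$. The following statement contains that theorem and provides a formula for all exponents.

\begin{theorem}\label{thm:eta}
Let $1<p<q$. As $\om\downarrow0$, $\pt_\om\phi_\om$ converges locally uniformly to the smooth even function
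\begin{equation}\label{eq:eta}
  \eta_0(x)=\frac{p+1}{2(q-p)}\Bigl(\phi(x)^{2-p}+\frac{2p+q-3}{2}\,\phi'(x)\int_0^x\phi(y)^{1-p}\,dy\Bigr),
\end{equation}
which solves $L\eta_0=-\phi$. As $x\to\infty$, $x^{2/(p-1)}\phi(x)$ has a positive limit, and
\[
  \frac{\eta_0(x)}{x^2\phi(x)}\to-\frac{p-1}{12},\qquad \eta_0'(x)=O(x\phi(x)).
\]
\end{theorem}

\begin{proof}
The profile $\phi_\om$ satisfies $(\phi_\om')^2=\om\phi_\om^2+W(\phi_\om)$ and $\phi_\om'(0)=0$. So $\phi_\om(0)$ is the positive zero of $\om s^2+W(s)$, which depends smoothly on $\om$ up to $\om=0$ because $W'(a)\ne0$. By smooth dependence of solutions of ordinary differential equations on data and parameters, $\phi_\om(x)$ is smooth in $(x,\om)$ up to $\om=0$. This gives the convergence to a smooth even function $\eta_0$. Differentiating \eqref{eq:sp} and the first integral at $\om=0$, we get $L\eta_0=-\phi$ and
\begin{equation}\label{eq:wr}
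  \phi'\eta_0'-\phi''\eta_0=\tfrac12\phi^2.
\end{equation}
If $\zeta$ denotes the expression in parentheses in \eqref{eq:eta}, then by \eqref{eq:ode}
\[
  \phi'\zeta'-\phi''\zeta=\phi^{1-p}\Bigl(\frac{q+1}{2}(\phi')^2-\phi\phi''\Bigr)=\frac{q-p}{p+1}\phi^2.
\]
Thus the two sides of \eqref{eq:eta} both solve \eqref{eq:wr}, and on $(0,\infty)$ they differ by $c\phi'$ for some constant $c$. Both are smooth and even while $\phi''(0)\ne0$, so $c=0$.

Finally, \eqref{eq:ode} shows that $(\phi^{(1-p)/2})'\to(p-1)/\sqrt{2(p+1)}$ as $x\to\infty$. Therefore
\[
  \frac{\phi^{1-p}}{x^2}\to\frac{(p-1)^2}{2(p+1)},\qquad
  \frac{x\phi'}{\phi}\to-\frac{2}{p-1},\qquad
  \phi''=O(x^{-2}\phi).
\]
Inserting these into \eqref{eq:eta} gives the limit of $\eta_0/(x^2\phi)$, and \eqref{eq:wr} then gives the bound on $\eta_0'$.
\end{proof}

\begin{remark}
On the line $2p+q=7$ we have $\gamma=1-p$, and \eqref{eq:psi} with $k=\phi^\gamma$ is a positive multiple of \eqref{eq:eta}. This explains why the test function of Section \ref{sec:3} reaches the threshold in \eqref{eq:slope}.
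\end{remark}

\end{document}
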